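\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Dissipative anomaly and spontaneous turbulence\\ for the Kolmogorov two-equation model}}}
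\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider the incompressible Kolmogorov model of turbulence in dimensions two and three, with arbitrary positive parameters and no external force, and we let the initial turbulent kinetic energy tend to zero. The formal limit is the Euler system. We prove that, in a smooth bounded domain with no-slip walls, this limit fails for generic smooth initial velocities. If the Euler flow slips along the wall at order $t^n$, then every weak solution turns an amount of kinetic energy comparable to $t^{3n+1/2}$ into turbulence, uniformly in the limit. On the torus, the same anomaly occurs for shear flows of class $C^s$, for every $s<1$, and it does not occur for Lipschitz shear flows.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76F60, 76F40, 35K65 (secondary).}

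\paragraph*{\small Keywords:}{\footnotesize Kolmogorov two-equation model; vanishing turbulent kinetic energy; anomalous dissipation; boundary layer; ill-posedness.}

\section{Introduction}\label{s:intro}

In the model of Kolmogorov \cite{Kol}, a turbulent flow is described by a mean velocity $u$, a frequency $\omega>0$ and a turbulent kinetic energy $k\geq0$. They solve
\begin{equation}\label{eq:K}
\left\{\begin{array}{l}
\p_tu+u\cdot\nabla u+\nabla\pi-\nu\Div(a\,\D u)=0\,,\qquad \Div u=0\,,\\[1ex]
\p_t\omega+u\cdot\nabla\omega-\alpha_1\Div(a\nabla\omega)=-\alpha_2\,\omega^2\,,\\[1ex]
\p_tk+u\cdot\nabla k-\alpha_3\Div(a\nabla k)=-k\,\omega+\alpha_4\,a\,|\D u|^2\,,
\end{array}\right.
\qquad a:=\frac k\omega\,.
\end{equation}
Here $\D u$ is the symmetric gradient, and $\nu,\alpha_1,\dots,\alpha_4$ are positive constants, on which we impose no restriction. We take $d\in\{2,3\}$. The domain $\Omega$ is either $\T^d$ or a smooth bounded domain of $\R^d$. In the second case the fluid sticks to the wall and there is no flux of $\omega$ or $k$:
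\begin{equation}\label{eq:bc}
u=0\,,\qquad \p_{\mathbf n}\omega=\p_{\mathbf n}k=0\qquad\text{on }\p\Omega\,.
\end{equation}

When $k\equiv0$, the equation for $u$ is the Euler system. Every Euler flow is thus a laminar state of the model, and a small positive datum $k_0$ is a seed of turbulence. We ask whether the solution stays close to the laminar state as the seed disappears, or whether a fixed amount of turbulence is produced from an arbitrarily small seed. In the second case the model has a \emph{dissipative anomaly}, and it is ill-posed at $k=0$, since solutions do not depend continuously on the data there.

\subsection*{Previous mathematical results}

For positive $k_0$, global weak solutions were built by Mielke and Naumann \cite{MN} on the torus, and by Bul\'i\v cek and M\'alek \cite{BM} in bounded domains. Strong solutions are studied in \cite{KK}. Fanelli and Granero-Belinch\'on \cite{FG} raised the question of well-posedness versus ill-posedness when $k$ vanishes. For a one-dimensional periodic reduction of \eqref{eq:K}, they proved local well-posedness and a blow-up of Burgers type. Cuvillier, Fanelli and Salguero \cite{CFS} extended the local theory to $\T^d$, for $u_0$, $\omega_0$ and $\sqrt{k_0}$ in $H^s$ with $s>1+d/2$. These two works deal with Lipschitz velocities and exclude walls.

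The work closest to ours is by Mielke \cite{Mie}, on a reduced system for parallel flows. When its two diffusion coefficients are equal, he finds an explicit self-similar solution which starts from a velocity jump with $k_0=0$, and whose turbulent energy grows like $\sqrt t$. He also shows that very weak solutions of that system are not unique. The response of two-equation models to weak ambient turbulence has long been studied numerically, see for instance \cite{Wil,RPG}.

The analogous problem for the Navier--Stokes equations is the inviscid limit. By Kato's theorem \cite{Kato}, convergence to a smooth Euler flow in a no-slip domain is equivalent to the vanishing of the dissipation. Vasseur and Yang \cite{VY} bounded the possible discrepancy from above. Anomalous dissipation has been obtained with rough external forces \cite{BDL} and with suction at the wall \cite{YMMV}. We know of no earlier result of this kind for system \eqref{eq:K}.

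\subsection*{Contents of the paper and main results}

Fix $0<\omega_*\leq\omega^*$ and $M\geq1$. For $0<\eps\leq1$, we consider measurable data such that
\begin{equation}\label{eq:data}
\omega_*\leq\omega_0\leq\omega^*\,,\qquad\qquad \eps^M\leq k_0\leq\eps\,.
\end{equation}
The basic example is $k_0\equiv\eps$. The velocity $u_0$ does not depend on $\eps$.

We call \emph{entropy} a $C^2$ function $\Phi(t,r)$ which is nondecreasing and concave in $r\geq0$ and satisfies $|\p_t\Phi|\leq C(1+r)$ on bounded time intervals. Primes denote derivatives in $r$.

\begin{defi}\label{d:sol}
A \emph{weak solution} is a triplet $(u,\omega,k)$, together with a nondecreasing function $\cD$, such that the following holds for every $T>0$.
\begin{enumerate}[(i)]
\item The field $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ is divergence-free and vanishes on $\p\Omega$, with $u(0)=u_0$ and $\sqrt a\,\D u\in L^2_{t,x}$. The momentum equation holds against smooth divergence-free fields vanishing on $\p\Omega$.
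\item One has $\omega_*e^{-\alpha_2\omega^*t}\leq\omega\leq\omega^*$ and $\sqrt a\,\nabla\omega\in L^2_{t,x}$. The equation for $\omega$, with datum $\omega_0$, holds against functions in $C^\infty_c([0,T)\times\overline\Omega)$.
\item One has $k\in L^\infty_tL^1_x\cap L^{5/2}_{t,x}$, $k\geq e^{-\omega^*t}\inf k_0$ and $k^{-1/12}\nabla k\in L^2_{t,x}$. For every entropy,
\begin{equation}\label{eq:ent}
\p_t[\Phi(t,k)]+\Div\big(u\,\Phi-\alpha_3a\,\Phi'\nabla k\big)\geq\p_t\Phi+\Phi'\big(\alpha_4a|\D u|^2-k\omega\big)+\alpha_3a\,|\Phi''|\,|\nabla k|^2
\end{equation}
holds, with datum $\Phi(0,k_0)$, against nonnegative functions in $C^\infty_c([0,T)\times\overline\Omega)$.
\item For all $t$ (almost all $t$ in the last inequality),
\begin{equation}\label{eq:energy}
\nu\int_0^t\!\!\int a|\D u|^2\leq\cD(t)\leq\frac{\|u_0\|_{L^2}^2-\|u(t)\|_{L^2}^2}2\,,\qquad \int k(t)\leq\int k_0+\frac{\alpha_4}\nu\,\cD(t)\,.
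\end{equation}
\end{enumerate}
\end{defi}

Global weak solutions exist, see Appendix \ref{app}. A classical solution has these properties as long as it exists, and $\cD(t)$ is then exactly the kinetic energy lost up to time $t$. Our results hold for \emph{every} weak solution.

\paragraph{A heuristic computation.}
Suppose that a layer of thickness $h$ separates a wall from a stream of speed $m$. The production term raises $k$ to the size $m^2$ in a time of order $h^2/m^2$. An eddy viscosity of this size doubles the thickness in a comparable time. These times are summable over dyadic values $h\to0$. Hence, however small the scale where the process begins, at time $t$ one expects a layer of thickness $m\sqrt t$ holding an energy $m^3\sqrt t$. The summation recalls Lorenz's argument for finite predictability \cite{Lor}.

\paragraph{Anomalous dissipation at a wall.}
Our main result confirms this prediction, from above and from below.

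\begin{thm}\label{t:wall}
Let $\Omega$ be a smooth bounded domain. Let $U\in C^\infty([0,T]\times\overline\Omega)$ solve the incompressible Euler equations, with $U\cdot\mathbf n=0$ on $\p\Omega$, and set $u_0:=U(0)$. Consider any weak solution of \eqref{eq:K}--\eqref{eq:bc} with data $u_0$ and \eqref{eq:data}.
\begin{enumerate}[(a)]
\item If $U=0$ on $[0,T]\times\p\Omega$, then $\sup_{[0,T]}\|u-U\|_{L^2}^2+\cD(T)\leq C\eps$.
\item Suppose that $\p_t^nU(0,\cdot)\not\equiv0$ on $\p\Omega$ for some integer $n\geq0$. Take the smallest such $n$ and set $q:=3n+1/2$. Then, for $\eps\leq\eps_*$ and $\eps^{1/(2q)}\leq t\leq t_*$,
\begin{equation}\label{eq:main}
c\,t^q\leq\cD(t)\leq C\,t^q\,,\qquad\qquad c\,t^q\leq\frac1t\int_0^t\!\!\int_\Omega k\leq C\,t^q\,.
\end{equation}
\end{enumerate}
The positive constants $c,C,t_*,\eps_*$ depend only on $\Omega$, $U$, $\omega_*$, $\omega^*$, $M$ and the parameters of the model.
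\end{thm}

In case (b), \eqref{eq:energy} and the monotonicity of $\cD$ give
\[
\limsup_{\eps\to0}\|u(t)\|_{L^2}^2\leq\|u_0\|_{L^2}^2-2c\min\{t,t_*\}^q\qquad\text{for every }t>0\,.
\]
The Euler flow conserves energy. Hence, for $0<t\leq T$, no sequence of solutions converges to $U(t)$, not even weakly.

\begin{rmk}\label{r:generic}
The anomaly does not need any mismatch between $u_0$ and the boundary condition. Let $\p\Omega$ be connected and $u_0=0$ on $\p\Omega$. We claim that $n=1$, so that $q=7/2$, whenever the matrix $\int u_0\otimes u_0$ is not a multiple of the identity. This is an open and dense condition.

Indeed, if $\p_tU(0)=0$ on $\p\Omega$, then the initial pressure is constant on $\p\Omega$. Test the Euler equations at $t=0$ against the gradient field $Qx$, with $Q$ symmetric and trace-free. This gives $\int u_0\otimes u_0:Q=0$ for all such $Q$, a version of the identity of Dobrokhotov and Shafarevich \cite{DS}.

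In particular, case (b) covers data $u_0\in C_c^\infty(\Omega)$. For such data in an analytic planar domain, Navier--Stokes solutions do converge to $U$ for a short time \cite{BNNT}.
\end{rmk}

\paragraph{Anomalous dissipation on the torus.}
The phenomenon also occurs without walls. Shear flows $S(x_d)e_1$ are stationary Euler solutions, and they are the inviscid limits of the corresponding Navier--Stokes solutions \cite{BTW}.

\begin{thm}\label{t:shear}
Let $\Omega=\T^d$ and $u_0=U=S(x_d)\,e_1$. Consider any weak solution of \eqref{eq:K} with data $u_0$ and \eqref{eq:data}. No symmetry of the solution is assumed.
\begin{enumerate}[(a)]
\item If $S$ is Lipschitz, then the conclusion of Theorem \ref{t:wall}(a) holds for every $T$.
\item If $S$ is smooth away from $0$ and $S(y)=\sign(y)|y|^s$ near $0$, with $0\leq s<1$, then the conclusion of Theorem \ref{t:wall}(b) holds with $q=(1+2s)/(2-2s)$.
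\end{enumerate}
\end{thm}

On the H\"older scale, the threshold for the anomaly is therefore the exponent $1$, and not Onsager's exponent $1/3$. The case $s=0$ is a vortex sheet, and the rate $\sqrt t$ agrees with the explicit solution of \cite{Mie}.

The upper bounds follow from Kato's method \cite{Kato}. The lower bounds are the main point, and they meet three difficulties. First, we control $u$ only in $L^2$, uniformly in $\eps$. Second, $\omega$ is merely bounded, so we cannot compare $k$ with explicit solutions of the porous medium equation. Third, the slip is not a local quantity, because the pressure generated elsewhere may cancel it. We select good points of the wall by a maximal function argument. At each of them we prove, by induction on the scale, that the turbulent energy reaches a prescribed threshold by a prescribed time.

Let us state what is not proved. We do not treat Euler flows whose slip is nonzero but vanishes to infinite order at $t=0$. We do not identify the limit of $(u,\omega,k)$. We use the no-flux condition on $k$, and the wall condition $k=0$ is not covered. Finally, the mechanism relies on the eddy viscosity and says nothing about the Navier--Stokes equations.

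\subsubsection*{Organisation of the paper}
Section \ref{s:tools} contains two lemmas on supersolutions of porous medium type. Section \ref{s:apriori} gives the \textsl{a priori} estimates, which yield the upper bounds and both statements (a). The lower bounds are proved in Section \ref{s:proof}. Weak solutions are constructed in Appendix \ref{app}.

\section{Supersolutions of porous medium type}\label{s:tools}

We call $\cO\subset\R^d$ \emph{flat} if $\cO=\R^d$, or if $\cO$ coincides in $B_8$ with $\{x_d>\psi(x')\}$, where $\psi(0)=0$ and $|\nabla\psi|\leq1/100$. Set $\cO_r:=\cO\cap B_r$. The Poincar\'e inequality and the embedding $H^1\subset L^6$ hold on $\cO_r$ with uniform constants for $1/2\leq r\leq4$.

Let $K$ be defined on $(0,T)\times\cO_4$, bounded below by a positive constant, with the regularity of $k$ in Definition \ref{d:sol}. Let $A$ be measurable, with $\Lambda^{-1}\leq A\leq\Lambda$. We say that $K$ is a \emph{supersolution with drift $b\in L^2$ and source $F\geq0$} if, for every entropy,
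\begin{equation}\label{eq:super}
\p_t[\Phi(t,K)]+\Div\big(b\,\Phi-AK\Phi'\nabla K\big)\geq\p_t\Phi+\Phi'F+AK|\Phi''|\,|\nabla K|^2
\end{equation}
holds against nonnegative functions in $C_c^\infty((0,T)\times B_4)$. The integrals are taken over $\cO$, and test functions need not vanish on $\p\cO$. All times below are Lebesgue points of $t\mapsto K(t)\in L^1$. Constants in this section depend on $d$ and $\Lambda$.

If $\Phi=\Phi(r)$ and $\zeta$ is a cut-off function, Young's inequality gives
\begin{multline}\label{eq:cacc}
\int_{t_1}^{t_2}\!\!\!\int\Big(\Phi'F+\frac{AK}2|\Phi''|\,|\nabla K|^2\Big)\zeta^2\\
\leq\Big[\int\Phi\,\zeta^2\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\!\int\Big(|\Phi|\,\big|(\p_t+b\cdot\nabla)\zeta^2\big|+2\Lambda K\frac{(\Phi')^2}{|\Phi''|}|\nabla\zeta|^2\Big).
\end{multline}
By approximation we may take $\Phi=-(\ell-r)_+^2$, which gives
\begin{multline}\label{eq:DG}
\Big[\int(\ell-K)_+^2\zeta^2\Big]_{t_1}^{t_2}+\frac1\Lambda\int_{t_1}^{t_2}\!\!\!\int K|\nabla(\ell-K)_+|^2\zeta^2\\
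\leq C\ell^2\int_{t_1}^{t_2}\!\!\!\int_{\{K<\ell\}}\Big(|\p_t\zeta^2|+|b|\,|\nabla\zeta^2|+\ell\,|\nabla\zeta|^2\Big).
\end{multline}

The first lemma says that a bound on the mass controls the source, and that mass cannot leave a ball at once.

\begin{lemma}\label{l:mass}
Let $K$ be a supersolution on $(0,T)$, with $T\leq T_0$ and $\|b\|_{L^2}\leq1$. Suppose that
\begin{equation}\label{eq:mass}
\esup_{0<t<T}\int_{\cO_4}K(t)\leq4^{d+2}\,.
\end{equation}
Then there is $C=C(T_0)$ such that, for $t_1<t_2$,
\[
\int_0^T\!\!\!\int_{\cO_2}\big(F+K^{5/2}\big)\leq C\,,\qquad\qquad\int_{\cO_1}K(t_2)\geq\int_{\cO_{1/2}}K(t_1)-C\,(t_2-t_1)^{1/15}\,.
\]
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(B_4)$, with $0\leq\xi\leq1$ and $\xi=1$ on $B_3$. Use \eqref{eq:cacc} with $\Phi=(1+r)^{5/6}$ and $\zeta=\xi^4$. The drift term is bounded by $C|b|^2+C(1+K)^{5/3}\xi^{14}$. Hence
\[
\mathcal G:=\iint K(1+K)^{-7/6}|\nabla K|^2\xi^8\leq C+C\iint(1+K)^{11/6}\xi^6\,.
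\]
Put $Z:=(K^{11/12}-1)_+$, so that $K^{5/2}\leq C+CZ^2K^{2/3}$. By H\"older's inequality, the Sobolev embedding and \eqref{eq:mass},
\[
\iint K^{5/2}\xi^8\leq C+C\int\|Z\xi^4\|_{L^6}^2\|K\|_{L^1}^{2/3}\,dt\leq C+C\,\mathcal G+C\iint(1+K)^{11/6}\xi^6\,.
\]
Since $\xi^6\leq(\xi^8)^{11/15}$, Young's inequality absorbs the right-hand side. Thus $\mathcal G+\iint K^{5/2}\xi^8\leq C$. It follows that
\[
\int_{t_1}^{t_2}\!\!\!\int_{\cO_3}K\big(|\nabla K|+|b|\big)\leq(\mathcal G^{1/2}+1)\Big(\int_{t_1}^{t_2}\!\!\!\int_{\cO_3}(1+K)^{13/6}\Big)^{1/2}\leq C(t_2-t_1)^{1/15}\,.
\]
Now use \eqref{eq:super} with $\Phi=r$. A cut-off between $B_2$ and $B_3$ gives the bound on $F$. A cut-off between $B_{1/2}$ and $B_1$ gives the last inequality.
\end{proof}

The second lemma says that mass spreads and fills a ball, up to a set controlled by the $L^2$ norm of the drift. The proof combines the exponential change of time of DiBenedetto, Gianazza and Vespri \cite{DGV} with Moser's logarithmic estimate \cite{Mos} and De Giorgi's iteration. The drift is too rough to give a pointwise bound, so we stop the iteration after finitely many steps.

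\begin{lemma}\label{l:spread}
There is $L_0\geq2$ such that, for every $L>L_0$, there are $\sigma,\delta_*,C>0$ with the following property. Let $K$ be a supersolution on $(0,L)$ satisfying \eqref{eq:mass}, with $\|b\|_{L^2}\leq\delta$ and $0<\delta\leq\delta_*$. Suppose that
\[
\esup_{0<t<L-L_0}\int_{\cO_{1/2}}K(t)\geq2^{-d-2}\,.
\]
Then the function $f:=\min\{1,(2K/\sigma-1)_+\}$ satisfies $\|1-f\|_{L^2(L-1,L;H^1(\cO_2))}\leq C\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a set where $K$ is not small.} Choose $t_0<L-L_0$ such that $\int_{\cO_{1/2}}K(t_0)\geq2^{-d-3}$, and apply Lemma \ref{l:mass} on a time interval of length at most $2$ containing $[t_0,t_0+1]$. We find $t_1\in(t_0,t_0+1)$ with $\int_{\cO_1}K(t_1)\geq2^{-d-4}$ and $\int_{\cO_1}K^{5/2}(t_1)\leq C$. Hence $|\{K(t_1)\geq\ell_0\}\cap\cO_1|\geq\mu$, where $\ell_0,\mu>0$ do not depend on $L$. Shift time so that $t_1=0$, and call $T\in[L_0-1,L]$ the final time.

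Use \eqref{eq:DG} on $(0,t)$, with $\ell\leq\ell_0$ and a cut-off $\zeta(x)$ between $B_1$ and $B_2$:
\[
\int(\ell-K(t))_+^2\zeta^2\leq\ell^2\Big(\int\zeta^2-\mu+C\ell\,t+C\delta\sqrt L\Big).
\]
Take $\ell=c/(1+t)$ with $c$ small, and take $\delta_*$ small. The bracket is then at most $\int\zeta^2-\mu/2$. Therefore $W:=(1+t)K$ satisfies
\begin{equation}\label{eq:hot}
|\{W(t)\geq c_1\}\cap\cO_2|\geq c_1\qquad\text{for a.e. }t\in(0,T)\,,
\end{equation}
with $c_1>0$ independent of $L$.

\emph{Step 2: the logarithmic estimate.} Use \eqref{eq:super} with the entropies $\Phi((1+t)r)$. In the time variable $\vartheta=\log(1+t)$, we see that $W$ is a supersolution with drift $(1+t)b$ and source $0$. Let $\ell<c_1$ be a small number, fixed below, and put $L_0:=2+e^{1/\ell}$. Let $\mathcal J$ be the $\vartheta$-interval of length $1/\ell$ ending at $\log(1+T)$.

For $\Phi=-1/(r+\ell)$ we have $|\Phi|\leq1/\ell$ and $r(\Phi')^2/|\Phi''|\leq1/2$. Also $r|\Phi''|\geq1/(4r^2)$ for $r\geq\ell$. So, for $\delta_*$ small, \eqref{eq:cacc} gives
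\[
\int_{\mathcal J}\int_{\cO_3}\big|\nabla\log\max\{W,\ell\}\big|^2\leq\frac C\ell\,,
\]
with $C$ independent of $\ell$ and $L$. By \eqref{eq:hot}, the Poincar\'e inequality applies to $\log_+(c_1/\max\{W,\ell\})$ at almost every time. Set $Z:=W/\ell$, and map $\mathcal J$ onto $(-1,0)$ by an affine change of time. Then $Z$ is a supersolution, whose drift has $L^2$ norm at most $\delta_1:=C(L,\ell)\,\delta$, and
\begin{equation}\label{eq:small}
\big|\{Z<1\}\cap((-1,0)\times\cO_3)\big|\leq C\,\big(\log(c_1/\ell)\big)^{-2}\,.
\end{equation}

\emph{Step 3: the iteration.} For $i\geq0$, put
\[
\ell_i:=\frac{1+2^{-i}}2\,,\qquad Q_i:=(-\ell_i,0)\times\cO_{2+\ell_i}\,,\qquad X_i:=|\{Z<\ell_i\}\cap Q_i|+\delta_1^2\,.
\]
Let $g_i:=\min\{(\ell_i-Z)_+,1/4\}$, and let $\zeta_i$ be a parabolic cut-off between $Q_{i+1}$ and $Q_i$. Since $Z\geq1/4$ where $\nabla g_i\neq0$, inequality \eqref{eq:DG} gives
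\[
\|g_i\zeta_i\|_{L^\infty_tL^2_x}^2+\|g_i\zeta_i\|_{L^2_tH^1_x}^2\leq C\,4^iX_i\,.
\]
These two norms control the $L^{10/3}_{t,x}$ norm, and $g_i\geq2^{-i-2}$ on $\{Z<\ell_{i+1}\}$. Hence
\[
X_{i+1}\leq C\,B^iX_i^{5/3}+\delta_1^2\,,\qquad B:=2^{20/3}\,.
\]
Let $\beta_i:=\beta_0B^{-3i/2}$, with $\beta_0$ so small that $CB^i\beta_i^{5/3}\leq\beta_{i+1}/2$ for all $i$. Fix $\ell$ so that the right-hand side of \eqref{eq:small} is at most $\beta_0/2$. Then fix $\delta_*$ so that $\delta_1^2\leq\beta_0/2$. By induction, $X_i\leq\beta_i$ as long as $\delta_1^2\leq\beta_i/2$. For the last such $i$ we get $X_i\leq2B^{3/2}\delta_1^2$.

Return to the original variables and set $\sigma:=\ell/(2+2L)$. We have proved that
\[
\big|\{K<\sigma\}\cap((L-2,L)\times\cO_{5/2})\big|\leq C(L)\,\delta^2\,.
\]
One more use of \eqref{eq:DG}, at the level $\sigma$, gives $\int_{L-1}^L\int_{\cO_2}K|\nabla(\sigma-K)_+|^2\leq C(L)\,\delta^2$. These two bounds imply the claim.
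\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

\subsection{The relative energy inequality}

Let $V$ be smooth and divergence-free, with $V=0$ on $\p\Omega$. Let $\mathcal R$ equal $\p_tV+V\cdot\nabla V$ up to a gradient, and put $z:=u-V$. Testing the momentum equation against $V$ and using \eqref{eq:energy}, we find
\[
\frac12\|z(t)\|_{L^2}^2+\cD(t)\leq\frac12\|z(0)\|_{L^2}^2+\int_0^t\!\!\int\big(\nu a\,\D u:\D V-(z\cdot\nabla V)\cdot z-\mathcal R\cdot z\big).
\]
The viscous term is at most $\frac12\cD(t)+\frac\nu2\iint a|\D V|^2$, and $\int a\leq C(\eps+\cD)$ by \eqref{eq:energy}. So $Y:=\|z\|_{L^2}^2+\cD$ satisfies
\begin{equation}\label{eq:rel}
Y(t)\leq Y(0)+C\int_0^t\Big(\big(1+\|\nabla V\|_{L^\infty}^2\big)(\eps+Y)+\|\mathcal R\|_{L^2}Y^{1/2}\Big).
\end{equation}

With $V=U$, Gr\"onwall's lemma proves Theorem \ref{t:wall}(a). For Theorem \ref{t:shear}(a), take for $V$ a mollification of $U$, so that $\mathcal R=0$, and let the mollification parameter tend to zero.

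\subsection{The upper bounds}

From now on we treat the two statements (b) together. We refer to them as the \emph{wall case} and the \emph{shear case}. In the wall case we set $s:=0$. In the shear case we set $n:=s/(2-2s)$, which need not be an integer. In both cases $q=3n+1/2$. We write $w:=u-U$.

\begin{prop}\label{p:upper}
If $\tau$ is small enough and $\tau^q\geq\eps$, then
\[
\sup_{t\leq2\tau}\|w(t)\|_{L^2}^2+\cD(2\tau)+\esup_{t<2\tau}\int_\Omega k(t)\leq C\tau^q\,.
\]
\end{prop}

\begin{proof}
Put $m:=\tau^n$ and $h:=m\sqrt\tau$, so that $m^2h=\tau^q$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$.

In the shear case, take $V:=(1-\chi(x_d/h))\,U$. Then $\mathcal R=0$ and $h^s=m$.

In the wall case, take $V:=U-v$, where $v$ is Kato's corrector
\[
v_i:=\sum_j\p_j\Big(\varrho\,\chi(\varrho/h)\,\big(U^\flat_i\,\p_j\varrho-U^\flat_j\,\p_i\varrho\big)\Big).
\]
Here $\varrho$ is the distance to $\p\Omega$, and $U^\flat$ is the trace of $U$, extended as a constant along normals. The field $v$ is divergence-free, equals $U$ on $\p\Omega$, and is supported in $\{\varrho\leq h\}$. By the definition of $n$, for $t\leq2\tau$ we have in this strip
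\[
|U|+|v|\leq Cm\,,\qquad|\nabla v|\leq Cm/h\,,\qquad|\p_tv|\leq Cm/\tau\,.
\]
Hence $\mathcal R=-\p_tv-U\cdot\nabla v-v\cdot\nabla U+v\cdot\nabla v$ is bounded by $Cm/\tau$.

In both cases, for $t\leq2\tau$,
\[
\|U-V\|_{L^2}^2\leq C\tau^q\,,\qquad\|\nabla V\|_{L^\infty}^2\leq C/\tau\,,\qquad\|\mathcal R\|_{L^2}^2\leq C\tau^{q-2}\,.
\]
So \eqref{eq:rel} gives $Y(t)\leq C\tau^q+C\tau^{-1}\int_0^tY$. We conclude by Gr\"onwall's lemma and \eqref{eq:energy}.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Fix $t\in[\eps^{1/(2q)},t_*]$, with $t_*\leq1/2$, and put $\tau_0:=t/2$. Then $\tau_0^q\geq\eps$, so Proposition \ref{p:upper} gives the upper bounds in \eqref{eq:main}. We will prove that
\begin{equation}\label{eq:goal}
\int_0^{2\tau_0}\!\!\!\int_\Omega k\geq c\,\tau_0^{q+1}\,.
\end{equation}
This is the second lower bound in \eqref{eq:main}. By \eqref{eq:energy}, it implies $\cD(t)\geq ct^q-C\eps$. Since $\eps\leq t^{2q}$, the first lower bound follows for $t_*$ small. In the rest of this section, $t$ denotes the running time.

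\subsection{Scales and good points}

Define $p\in(0,2)$ and $\gamma>0$ by
\[
2-p=\frac1{n+7/13}\,,\qquad\qquad8\gamma=\min\Big\{\frac18,\frac{2-p}2\Big\}\,.
\]
Note that $(n+1/2)\,p\geq2n$ and $p\geq2s$. Let $\theta_0$ be a small constant, and let $L$ be a large constant, both fixed below. For $j\in\mathbb Z$, put
\begin{equation}\label{eq:scales}
\begin{gathered}
\tau_j:=2^{-(2-p)j}\tau_0\,,\qquad m_j:=\tau_j^n\,,\qquad\theta_j:=\theta_0\,(\tau_j/\tau_0)^{1/13}\,,\\
\kappa_j:=\theta_jm_j^2\,,\qquad\rho_j:=(\kappa_j\tau_j/L)^{1/2}\,,\qquad E_j:=\theta_j^{-1/2-\gamma}\,.
\end{gathered}
\end{equation}
At step $j$, the time is $\tau_j$, the velocity is $m_j$, the level of $k$ is $\kappa_j$ and the length is $\rho_j$. The choice of $p$ gives $\rho_j=2^{-j}\rho_0$ and $\kappa_j=2^{-pj}\kappa_0$. We require $t_*\leq\theta_0^{13}$, so that $\tau_j\leq\theta_j^{13}$ for all $j$. Let $J\geq0$ be the largest index such that $\tau_J^q\geq\eps$.

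\paragraph{Rescaled variables.}
In the wall case, let $g:=\p_t^nU(0,\cdot)/n!$ on $\p\Omega$. This is a tangent field. Let $\Gamma\subset\p\Omega$ be the set where $|g|>\frac12\max|g|$. In the shear case, let $\Gamma:=\{x_d=0\}$.

Fix $x_0\in\Gamma$ and $0\leq j\leq J$, and drop the index $j$. Take $x_0$ as the origin, $\rho$ as the unit of length and $\tau/L=\rho^2/\kappa$ as the unit of time. In the wall case, rotate the axes so that $e_d$ is the inner normal and $e_1=g(x_0)/|g(x_0)|$. We write $y:=x_d$ and call $\cO$ the rescaled domain. In these variables, define
\[
K:=\widehat k/\kappa\,,\qquad(\wt u,\wt U,\wt w):=(u,U,w)/m\,,
\]
where $\widehat k:=e^{\omega^*t}k$ in the original time. The exponential factor compensates the damping term. By \eqref{eq:ent}, $K$ satisfies \eqref{eq:super} on $(0,2L)\times\cO$, with
\begin{equation}\label{eq:coeff}
b=\lambda\wt u\,,\qquad\lambda:=\Big(\frac\tau{L\theta}\Big)^{1/2}\leq\theta^6\,,\qquad F=\frac{\alpha_4}{\theta\,\omega}\,K|\D\wt u|^2\,.
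\end{equation}
The coefficient $A$ is $\alpha_3a/\widehat k$, so $\Lambda$ depends only on $\alpha_2,\alpha_3,\omega_*,\omega^*$. Subtracting the weak forms of the equations for $u$ and $U$, we get
\begin{equation}\label{eq:mom}
\int\wt w(t)\cdot\Psi=\int_0^t\!\!\int\Big(\lambda\big(\wt u\otimes\wt u-\wt U\otimes\wt U\big)-\frac\nu{\alpha_3}AK\,\D\wt u\Big):\nabla\Psi
\end{equation}
for every divergence-free $\Psi\in C_c^\infty(\cO)$.

We now fix $L$ such that $(1-2^{p-2})L\geq L_0$, with $L_0$ from Lemma \ref{l:spread}. The constants implied by $\lesssim$ may depend on $L$. They do not depend on $\theta_0$, $\tau_0$, $j$, $x_0$, $\eps$ or $M$. We will choose $\theta_0$ small, then $t_*$, then $\eps_*$.

We record two bounds. For $R\geq1$,
\begin{equation}\label{eq:U}
\rho\leq m\,\theta^7\,,\qquad\qquad|\wt U|\lesssim R^{p/2}\quad\text{on }(0,2L)\times\cO_R\,.
\end{equation}
The first follows from \eqref{eq:scales}. In the wall case, the second follows from $|U|\lesssim\tau^n+|x-x_0|^{p/2}$ and $\rho^{p/2}\leq\tau^{(n+1/2)p/2}\leq m$. In the shear case, it follows from $|U|\lesssim|x-x_0|^s$ and $\rho^s=(\theta/L)^{s/2}m$.

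\paragraph{Good points.}
We call $x_0\in\Gamma$ \emph{good} if, in the original variables,
\[
\int_0^{2\tau_j}\!\!\!\int_{\Omega\cap B_r(x_0)}|w|^2\leq E_j\,\tau_j\,m_j^2\,\rho_j\,r^{d-1}\qquad\text{for all }r>0\text{ and }0\leq j\leq J\,.
\]
By Proposition \ref{p:upper}, the integral over the whole of $\Omega$ is $\lesssim\tau_j^{q+1}\lesssim\theta_j^{-1/2}\tau_jm_j^2\rho_j$. By the Vitali covering lemma, the points where the condition fails for a given $j$ have surface measure $\lesssim\theta_j^\gamma$. As $\sum_{j\geq0}\theta_j^\gamma\lesssim\theta_0^\gamma$, the good points fill at least half of $\Gamma$ when $\theta_0$ is small.

Fix a good point $x_0$. In the rescaled variables, for all $R\geq1$,
\begin{equation}\label{eq:good}
\int_0^{2L}\!\!\!\int_{\cO_R}|\wt w|^2\lesssim E\,R^{d-1}\,,\qquad\qquad\int_0^{2L}\!\!\!\int_{\cO_R}\big(|\wt u|^2+|\wt U|^2\big)\lesssim E\,R^{d+p}\,.
\end{equation}
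The function $K_R(t,x):=R^{-p}K(R^{2-p}t,Rx)$ is again a supersolution, with drift $R^{1-p}b$ and source $R^{2-2p}F$. Its domain is flat as long as $\rho R$ is small. By \eqref{eq:good}, the $L^2$ norm of its drift over $\cO_4$ is at most
\begin{equation}\label{eq:delta}
\delta:=C\lambda E^{1/2}\lesssim\theta^5\,,
\end{equation}
uniformly in $R$. So the hypotheses of Section \ref{s:tools} on the drift hold when $\theta_0$ is small.

\paragraph{The induction hypothesis.}
For $0\leq j\leq J$, consider the statement
\[
(P_j)\qquad\qquad\esup_{t<\tau_j}\int_{\Omega\cap B_{\rho_i}(x_0)}\widehat k(t)>\kappa_i\,\rho_i^d\qquad\text{for some integer }i\leq j\,.
\]
We will prove $(P_J)$, and then that $(P_{j+1})$ implies $(P_j)$. Both proofs are by contradiction. Suppose that $(P_j)$ fails. In the rescaled variables at step $j$, this means that
\begin{equation}\label{eq:cold}
\esup_{t<L}\int_{\cO_R}K(t)\leq R^{d+p}\qquad\text{for }R=1,2,4,\dots
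\end{equation}
Put $h:=\theta^{1/2+2\gamma}$. Note that $h\geq\theta^{3/5}$ and $E\leq\theta^{-3/5}$. For dyadic $R\leq8/h$, the number $\rho R$ is small, and Lemma \ref{l:mass} applies to $K_R$. In view of \eqref{eq:coeff}, it gives
\begin{equation}\label{eq:diss}
\int_0^L\!\!\!\int_{\cO_{2R}}K|\D\wt u|^2\lesssim\theta\,R^{d+p}\,,\qquad\qquad\int_0^L\!\!\!\int_{\cO_{2R}}K^2\lesssim R^{d+p+2}\,.
\end{equation}

\subsection{Persistence of the shear}

As long as the threshold has not been reached, the turbulent stress is too weak to remove the shear near $x_0$. Put $I:=(L-1,L)$.

\begin{lemma}\label{l:slip}
Suppose that $(P_j)$ fails. Then there is a symmetric tensor field $H$ on $\cO$, supported in $B_2$, such that $\|H\|_{C^1}\lesssim1$ and
\begin{equation}\label{eq:slip}
-\int_I\int_{\cO}\wt u\cdot\Div H\gtrsim\theta^{s/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The shear case.} Choose $\phi\in C_c^\infty(B_1)$ with $\int\sign(y)|y|^s\,\p_y^3\phi=1$. Let $H_{1d}=H_{d1}=-\p_y^2\phi$ and $H_{dd}=2\p_1\p_y\phi$, the other entries being zero. Then
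\[
\Psi:=-\Div H=\p_y^3\phi\;e_1-\p_1\p_y^2\phi\;e_d
\]
is divergence-free, and $\int\wt U\cdot\Psi=(\theta/L)^{s/2}$. By \eqref{eq:mom}, \eqref{eq:good}, \eqref{eq:cold} and \eqref{eq:diss}, we have $|\int\wt w(t)\cdot\Psi|\lesssim\lambda E+\theta^{1/2}$ for $t\leq L$. This is negligible compared with $\theta^{s/2}$, because $s<1$.

\emph{The wall case.} Let $\varphi\in C_c^\infty(B_1)$ be radial and nonnegative, with $\varphi=1$ on $B_{1/2}$. On $\cO_4$, define
\[
H_{1d}=H_{d1}:=\int_y^\infty\varphi(x',y')\,dy'\,,\qquad H_{dd}:=\int_y^\infty\p_1H_{1d}(x',y')\,dy'\,,
\]
the other entries being zero, and extend $H$ by zero to $\cO$. Then $H$ is supported in $B_2$ and $-\Div H=\varphi e_1$. On $I\times\cO_1$ we have $\wt U=(t/L)^ng(x_0)+O(\tau+\rho/m)$. Hence $\int_I\int\wt U\cdot\varphi e_1\gtrsim1$, and it suffices to show that
\begin{equation}\label{eq:wsmall}
\int_I\Big|\int_\cO\wt w\cdot\varphi e_1\Big|\,dt\lesssim\theta^{\gamma/4}\,.
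\end{equation}
The field $\varphi e_1$ is not divergence-free. We will use its Leray projection, cut off near the wall.

\emph{Step 1: the test field.} Let $G$ be the radial Newtonian potential of $\varphi$, so that $\Delta G=\varphi$. With $\jx:=(1+|x|^2)^{1/2}$, we have $|\nabla^iG|\lesssim\jx^{2-d-i}$ for $i\geq1$, and $|\p_yG|\lesssim|y|\jx^{-d}$. Take a smooth $\chi_0$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
\[
\chi(x):=\chi_0\Big(\frac y{h\jx^2}\Big),\qquad\qquad\Psi:=e_1\Div(\chi\nabla G)-\p_1(\chi\nabla G)\,.
\]
Then $\Div\Psi=0$, and $\Psi$ is supported in $\{y\geq h\jx^2\}\subset B_{1/h}$. In $B_{8/h}$, the wall lies in $\{|y|\leq C\rho|x|^2\}$, and $C\rho<h$ by \eqref{eq:U}. Thus $\Psi\in C_c^\infty(\cO)$.

Let $\Sigma:=\{x\in\cO_{2/h}:\,y\leq2h\jx^2\}$. On the support of $\nabla\chi$, which lies in $\Sigma$, we have
\[
|\nabla_{x'}\chi|\lesssim\jx^{-1}\,,\qquad|\p_y\chi|\lesssim(h\jx^2)^{-1}\,,\qquad|\p_yG|\lesssim h\jx^{2-d}\,,
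\]
and each further derivative costs at most a factor $(h\jx^2)^{-1}$. In the expansion
\[
\Psi=\chi\,(\varphi e_1-\nabla\p_1G)+(\nabla\chi\cdot\nabla G)\,e_1-\p_1\chi\,\nabla G\,,
\]
the derivative $\p_y\chi$ only appears multiplied by $\p_yG$. Therefore
\begin{equation}\label{eq:Psi}
|\Psi|\lesssim\jx^{-d}\,,\qquad\qquad|\nabla\Psi|\lesssim\jx^{-d-1}+h^{-1}\jx^{-d-2}\,\mathbf 1_\Sigma\,.
\end{equation}
We split $\cO_{2/h}$ along the shells $\mathcal S_R:=\{R/2\leq\jx<R\}$, with $R$ dyadic and $2\leq R\leq8/h$. Note that $|\Sigma\cap\mathcal S_R|\lesssim hR^{d+1}$.

\emph{Step 2: the remainder.} Let $\xi$ be a cut-off between $B_{1/h}$ and $B_{2/h}$, and put
\[
\Theta:=\varphi e_1-\nabla(\xi\,\p_1G)-\Psi\,.
\]
On $\cO$, this field vanishes outside $\Sigma$, and $|\Theta|\lesssim\jx^{-d}$. Since $\wt w$ is divergence-free and tangent to the wall, $\int\wt w\cdot\varphi e_1=\int\wt w\cdot(\Psi+\Theta)$. By \eqref{eq:good},
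\begin{equation}\label{eq:rem}
\int_I\int|\wt w|\,|\Theta|\lesssim\sum_RR^{-d}\big(hR^{d+1}\big)^{1/2}\big(ER^{d-1}\big)^{1/2}\lesssim(hE)^{1/2}\log\frac1h\lesssim\theta^{\gamma/4}\,,
\end{equation}
because $hE=\theta^\gamma$.

\emph{Step 3: the stresses.} We estimate $\int\wt w(t)\cdot\Psi$ for $t\leq L$ by \eqref{eq:mom}. By \eqref{eq:good} and \eqref{eq:Psi}, the convective term is $\lesssim\lambda h^{-1}Eh^{-d-p}\leq\lambda Eh^{-6}\leq\theta$.

For the viscous term, \eqref{eq:cold} and \eqref{eq:diss} give
\[
\int_0^L\!\!\!\int_{\cO\cap\mathcal S_R}K\lesssim R^{d+p}\,,\qquad\qquad\int_0^L\!\!\!\int_{\Sigma\cap\mathcal S_R}K\lesssim\big(hR^{d+1}\,R^{d+p+2}\big)^{1/2}\,.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:diss} and \eqref{eq:Psi},
\begin{align*}
\int_0^L\!\!\!\int_{\cO\cap\mathcal S_R}K|\D\wt u|\,|\nabla\Psi|&\lesssim\theta^{1/2}\Big(R^{p-1}+h^{-1}\min\big\{R^{p-2},\,h^{1/4}R^{(3p-5)/4}\big\}\Big)\\
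&\lesssim\theta^{1/2}h^{-1}\min\big\{R^{p-2},\,(hR)^{1/4}\big\}\,.
\end{align*}
The last step uses $p<2$ and $hR\lesssim1$. Sum over $R$, using the second entry of the minimum for $R\leq h^{-1/2}$ and the first one otherwise. The total is $\lesssim\theta^{1/2}h^{-1+8\gamma}\leq\theta^{2\gamma}$. Together with \eqref{eq:rem}, this proves \eqref{eq:wsmall}.
\end{proof}

\subsection{Ignition at the smallest scale}

We prove $(P_J)$. Suppose that it fails, and use the rescaled variables at step $J$. Integrating by parts in \eqref{eq:slip}, where $\wt u=0$ on the wall, we get
\[
\int_I\int_{\cO_2}|\D\wt u|^2\gtrsim\theta_J^s\,.
\]
Since $\kappa_J\leq1$, we have $K\geq\eps^M$. So we may use \eqref{eq:cacc} with an entropy equal to $\log r$ for $r\geq\eps^M$, and a cut-off between $B_2$ and $B_3$. For this entropy, $\Phi'F\gtrsim|\D\wt u|^2/\theta_J$ and $K(\Phi')^2/|\Phi''|=K$. Moreover $|\Phi|\lesssim M|\log\eps|+K^{1/2}$. By \eqref{eq:cold} and \eqref{eq:delta}, we obtain
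\[
\theta_J^{s-1}\lesssim\frac1{\theta_J}\int_0^L\!\!\!\int_{\cO_2}|\D\wt u|^2\lesssim1+M|\log\eps|\,.
\]
On the other hand, $\tau_J\leq4\eps^{1/q}$ by the definition of $J$, and $\tau_0\geq\eps^{1/(2q)}/2$. Hence $\theta_J\leq(8\eps^{1/(2q)})^{1/13}$. As $s<1$, this is a contradiction for $\eps\leq\eps_*$.

\subsection{The cascade to larger scales}

Let $0\leq j<J$. Suppose that $(P_{j+1})$ holds and that $(P_j)$ fails. Since $\tau_{j+1}<\tau_j$, the index in $(P_{j+1})$ must be $i=j+1$. In the rescaled variables at step $j$, this reads
\[
\esup_{t<2^{p-2}L}\int_{\cO_{1/2}}K(t)>2^{-d-p}\geq2^{-d-2}\,.
\]
We have $2^{p-2}L\leq L-L_0$. By \eqref{eq:cold} and \eqref{eq:delta}, Lemma \ref{l:spread} applies. It gives a function $f$ such that
\[
0\leq f\leq1\,,\qquad f=0\ \text{ where }K\leq\sigma/2\,,\qquad\|1-f\|_{L^2(I;H^1(\cO_2))}\lesssim\delta\,.
\]
Let $H$ be given by Lemma \ref{l:slip}. An integration by parts, with no boundary term, yields
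\[
-\int\wt u\cdot\Div H=\int f\,\D\wt u:H+\int\wt u\cdot H\nabla f-\int(1-f)\,\wt u\cdot\Div H\,.
\]
Integrate over $I$. Since $f\lesssim K^{1/2}$, the first term is $\lesssim\theta^{1/2}$ by \eqref{eq:diss}. The other two are $\lesssim E^{1/2}\delta\lesssim\lambda E\leq\theta^5$ by \eqref{eq:good}. So \eqref{eq:slip} gives $\theta^{s/2}\lesssim\theta^{1/2}$. As $s<1$ and $\theta\leq\theta_0$, this is impossible for $\theta_0$ small.

Hence $(P_{j+1})$ implies $(P_j)$, and $(P_0)$ holds at every good point.

\subsection{End of the proof}

The constant $\theta_0$ is now fixed. Use the rescaled variables at step $0$, at a good point $x_0$. For dyadic $R\geq1$, put $t_R:=(2-1/R)L$. Let $R$ be the largest dyadic number such that
\[
\esup_{t<t_R}\int_{\cO_R}K(t)>R^{d+p}\,.
\]
Such numbers exist by $(P_0)$. By Proposition \ref{p:upper}, each of them satisfies $(\rho_0R)^d\lesssim\tau_0^q/\kappa_0=\tau_0^{n+1/2}/\theta_0$. So there is a largest one, and $\rho_0R$ is small if $t_*$ is small.

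By maximality, $\int_{\cO_{8R}}K\leq(8R)^{d+p}$ for a.e.\ $t<t_{2R}$. So Lemma \ref{l:mass} applies to $K_{2R}$ up to that time. It shows that $\int_{\cO_{2R}}K\gtrsim R^{d+p}$ on a time interval of length at least $\min\{cR^{2-p},\,t_{2R}-t_R\}\gtrsim1/R$. Therefore $\int_0^{2L}\int_{\cO_{2R}}K\gtrsim R^{d-1}$. In the original variables, with $r:=2R\rho_0$,
\[
\int_0^{2\tau_0}\!\!\!\int_{\Omega\cap B_r(x_0)}k\gtrsim\tau_0\,\kappa_0\,\rho_0\,r^{d-1}\,.
\]

We have such a ball around every good point. By the Vitali covering lemma, there is a disjoint subfamily $B_{r_i}(x_i)$ whose fivefold dilates cover the good points. These fill half of $\Gamma$, so $\sum_ir_i^{d-1}\gtrsim1$. Summing over this subfamily, we get
\[
\int_0^{2\tau_0}\!\!\!\int_\Omega k\gtrsim\tau_0\,\kappa_0\,\rho_0=\theta_0^{3/2}L^{-1/2}\,\tau_0^{q+1}\,.
\]
This is \eqref{eq:goal}. Theorems \ref{t:wall} and \ref{t:shear} are proved.\qed

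\appendix
\section{Appendix: existence of weak solutions}\label{app}

We check that the class of Definition \ref{d:sol} is not empty. The argument is standard, in the spirit of \cite{BG,MN,BM}.

\begin{prop}
Let $u_0\in L^2(\Omega)$ be divergence-free and tangent to $\p\Omega$, and assume \eqref{eq:data}. Then a global weak solution exists.
\end{prop}

\begin{proof}
For $N\geq1$, set $(\omega_N,k_N):=(\omega_0,k_0)$ for $t\leq0$, and
\[
a_N(t):=\frac{\min\{k_N(t-1/N),N\}}{\omega_N(t-1/N)}\,.
\]
We solve three problems, in order, on successive time intervals of length $1/N$. The field $u_N$ is the Galerkin solution of the momentum equation with coefficient $a_N$, in the span of the first $N$ Stokes eigenfunctions. The function $\omega_N$ solves the second equation of \eqref{eq:K}, with $u_N$, $a_N$ and the damping $-\alpha_2\omega_N(t-1/N)\,\omega_N$. The function $k_N$ solves the third one, with $u_N$, $a_N$ and $\omega_N$. The last two problems are linear and uniformly parabolic, with bounded coefficients and bounded source.

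The maximum principle gives the pointwise bounds of Definition \ref{d:sol}. Hence $a_N\geq c>0$ on $[0,T]$, uniformly in $N$. The relations \eqref{eq:energy} hold with $\cD_N:=\nu\iint a_N|\D u_N|^2$, and \eqref{eq:ent} holds as an equality. Test the scalar equations against $\omega_N$ and $(1+k_N)^{-1/6}$:
\begin{equation}\label{eq:unif}
\int_0^T\!\!\!\int a_N\Big(|\D u_N|^2+|\nabla\omega_N|^2+(1+k_N)^{-7/6}|\nabla k_N|^2\Big)\leq C\,.
\end{equation}
By the Sobolev embedding and the $L^\infty_tL^1_x$ bound, $k_N$ is bounded in $L^{3/2}_{t,x}$.

If $\Phi'$ has compact support, then $\Phi(k_N)$ is bounded in $L^2_tH^1_x$, and its time derivative is bounded in $L^1_t(H^3)'$. The same holds for $\omega_N$. The sequence $u_N$ is bounded in $L^2_tH^1_x$ by Korn's inequality, and each of its Fourier coefficients is equicontinuous in time. By the Aubin--Lions--Simon lemma \cite{Sim}, along a subsequence,
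\[
u_N\to u\ \text{ in }L^2_{t,x}\cap C_w([0,T];L^2)\,,\qquad(\omega_N,k_N)\to(\omega,k)\ \text{ in }L^1_{t,x}\text{ and a.e.}
\]
It follows that $\sqrt{a_N}\to\sqrt a$ in $L^2_{t,x}$. By Helly's theorem, we may also assume that $\cD_N\to\cD$ pointwise.

Assume first that $\Phi'$ vanishes for large $r$. Each diffusive flux is then the product of $\sqrt{a_N}$ and a sequence which converges weakly in $L^2_{t,x}$, by \eqref{eq:unif}. So the fluxes pass to the limit. The nonnegative quadratic terms are weakly lower semicontinuous. This gives (ii), (iv), inequality \eqref{eq:ent} for such $\Phi$, and the momentum equation against Stokes eigenfunctions.

By lower semicontinuity in \eqref{eq:unif}, $k^{-1/12}\nabla k\in L^2_{t,x}$. As in Lemma \ref{l:mass}, this implies $k\in L^{5/2}_{t,x}$ and $k\nabla k\in L^1_{t,x}$. For a general entropy, multiply $\Phi'$ by a nonincreasing cut-off and pass to the limit, by dominated convergence and Fatou's lemma. Finally, $a\,\D u\in L^{10/7}_{t,x}$, and the Stokes expansion of a smooth divergence-free field vanishing on $\p\Omega$ converges in $H^2\subset W^{1,6}$. So the momentum equation holds against all such fields.
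\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BNNT} C. Bardos, T. T. Nguyen, T. T. Nguyen, E. S. Titi: \emph{The inviscid limit for the 2d Navier--Stokes equations in bounded domains}. arXiv:2111.14782.

\bibitem{BTW} C. Bardos, E. S. Titi, E. Wiedemann: \emph{The vanishing viscosity as a selection principle for the Euler equations: the case of 3D shear flow}. C. R. Math. Acad. Sci. Paris \textbf{350} (2012).

\bibitem{BG} L. Boccardo, T. Gallou\"et: \emph{Non-linear elliptic and parabolic equations involving measure data}. J. Funct. Anal. \textbf{87} (1989).

\bibitem{BDL} E. Bru\`e, C. De Lellis: \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}. Comm. Math. Phys. \textbf{400} (2023).

\bibitem{BM} M. Bul\'i\v cek, J. M\'alek: \emph{Large data analysis for Kolmogorov's two-equation model of turbulence}. Nonlinear Anal. Real World Appl. \textbf{50} (2019).

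\bibitem{CFS} O. Cuvillier, F. Fanelli, E. Salguero: \emph{Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces}. arXiv:2306.16014.

\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri: \emph{Harnack's inequality for degenerate and singular parabolic equations}. Springer, 2012.

\bibitem{DS} S. Yu. Dobrokhotov, A. I. Shafarevich: \emph{Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space}. Russian J. Math. Phys. \textbf{2} (1994).

\bibitem{FG} F. Fanelli, R. Granero-Belinch\'on: \emph{Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D}. J. Dynam. Differential Equations; arXiv:2112.13454.

\bibitem{Kato} T. Kato: \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}. In: Seminar on nonlinear partial differential equations, Springer, 1984.

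\bibitem{Kol} A. N. Kolmogorov: \emph{Equations of turbulent motion of an incompressible fluid}. Izv. Akad. Nauk SSSR Ser. Fiz. \textbf{6} (1942). English translation in: D. B. Spalding, Proc. Roy. Soc. London A \textbf{434} (1991).

\bibitem{KK} P. Kosewski, A. Kubica: \emph{Local in time solution to Kolmogorov's two-equation model of turbulence}. Monatsh. Math. \textbf{198} (2022).

\bibitem{Lor} E. N. Lorenz: \emph{The predictability of a flow which possesses many scales of motion}. Tellus \textbf{21} (1969).

\bibitem{Mie} A. Mielke: \emph{On two coupled degenerate parabolic equations motivated by thermodynamics}. arXiv:2112.08049.

\bibitem{MN} A. Mielke, J. Naumann: \emph{On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model of turbulence}. WIAS Preprint 2545 (2018); ZAMM \textbf{102} (2022).

\bibitem{Mos} J. Moser: \emph{A Harnack inequality for parabolic differential equations}. Comm. Pure Appl. Math. \textbf{17} (1964).

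\bibitem{RPG} C. L. Rumsey, B. A. Pettersson Reif, T. B. Gatski: \emph{Arbitrary steady-state solutions with the $K$--$\varepsilon$ model}. AIAA J. \textbf{44} (2006).

\bibitem{Sim} J. Simon: \emph{Compact sets in the space $L^p(0,T;B)$}. Ann. Mat. Pura Appl. \textbf{146} (1987).

\bibitem{VY} A. F. Vasseur, J. Yang: \emph{Layer separation of the 3D incompressible Navier--Stokes equation in a bounded domain}. arXiv:2303.05236.

\bibitem{Wil} D. C. Wilcox: \emph{The remarkable ability of turbulence model equations to describe transition}. Conference paper, 1992; NASA Technical Reports Server 19930018243.

\bibitem{YMMV} J. Yang, V. R. Martinez, A. L. Mazzucato, A. F. Vasseur: \emph{Energy dissipation near the outflow boundary in the vanishing viscosity limit}. arXiv:2410.13127.

\end{thebibliography}
}

\end{document}
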